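\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem*{teoE}{Theorem E}
\newtheorem*{teoN}{Theorem N}

\theoremstyle{definition}
\newtheorem{oss}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Discontinuous autonomous functionals]{Discontinuous autonomous functionals\\ without ellipticity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35B65, 35J70, 35R35}
\keywords{Autonomous Lagrangians, nonstandard growth conditions, Lipschitz regularity, anisotropic energies, two-phase problems}

\begin{document}

\begin{abstract}
We consider scalar functionals $\int L(u,H(\nabla u))\,dx$ in any dimension, where $H$ is a norm and $L$ is only Borel measurable in $u$. We show that their bounded local minimizers are locally Lipschitz, under a mild upper bound on the second derivative of $L$ in the last variable. No strict convexity and no doubling condition are required, and the growth may jump from nearly linear to exponential between two levels of $u$. For the Euclidean norm the only assumption from below is superlinearity, as in the one-dimensional theorem of Clarke and Vinter. Under a further weak growth condition, the result holds for every norm, including orthotropic and crystalline ones.
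\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
For functions of one variable, minimizers of an {\it autonomous} integral with a locally bounded and superlinear Lagrangian are Lipschitz. This goes back to Clarke and Vinter \cite{CV}, and it remains true when the Lagrangian is just a Borel function of the unknown \cite{AAB, DF}. The reason is the conservation of the Hamiltonian along minimizers, which has nothing to do with ellipticity.

The aim of this paper is to obtain a result of the same nature in several variables. Let $\Omega\subseteq\R^N$ be open, with $N\ge 2$, let $H$ be a norm on $\R^N$ and let $L:\R\times[0,\infty)\to[0,\infty)$ be a Borel function. We study
\[
\fF(u,B):=\int_B L\big(u,H(\nabla u)\big)\,dx,\qquad \mbox{ for } u\in W^{1,1}_{\rm loc}(\Omega)\ \mbox{ and } B\Subset\Omega.
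\]
A function $U\in W^{1,1}_{\rm loc}(\Omega)$ is a {\it local minimizer} if, for every ball $B\Subset\Omega$, the value $\fF(U,B)$ is finite and
\[
\fF(U,B)\le \fF(v,B),\qquad \mbox{ for every } v\in U+W^{1,1}_0(B).
\]
Since $L(\cdot,t)$ may jump, this class contains the two-phase Bernoulli and free transmission problems, as well as their versions with infinitely many phases.

For $N\ge2$ the Hamiltonian is no longer constant. When $H$ is Euclidean and the problem is uniformly elliptic, Ara\'ujo and Teixeira \cite{AT} have recently shown that it is a subsolution of a uniformly elliptic equation, whose ellipticity does not depend on the regularity of $L(\cdot,t)$. We ask whether the Lipschitz property survives {\it without ellipticity}, as it does on the line. We will see that it does.

\subsection{Main results}
We denote by $L_t$ the right derivative of $L(s,\cdot)$. Our basic assumptions are:
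\begin{itemize}
\item[(L1)] $L(s,\cdot)$ is convex and non-decreasing for every $s$, and $L(\cdot,0)$ is lower semicontinuous;
\item[(L2)] for every $M>0$ we have
\[
\sup_{|s|\le M}L(s,t)<\infty\ \mbox{ for every } t\ge0\qquad\mbox{ and }\qquad \lim_{t\to\infty}\ \inf_{|s|\le M}\frac{L(s,t)}{t}=+\infty;
\]
\item[(L3)] for every $M>0$ there are $t_0,K,q\ge1$ such that, for $|s|\le M$, the function $L_t(s,\cdot)$ is locally Lipschitz on $[t_0,\infty)$ and
\[
L_{tt}(s,t)\le K\,t^q\,L_t(s,t),\qquad \mbox{ for a.\,e. } t\ge t_0.
\]
\end{itemize}
The exponent $q$ is arbitrary, and no lower bound is imposed on $L_{tt}$ beyond convexity. Our estimates are expressed through the Hamiltonian
\[
\cP(s,t)=t\,L_t(s,t)-L(s,t).
\]
By convexity, $\cP$ is non-decreasing in $t$ and
\begin{equation}
\label{Plower}
\cP(s,t)+L(s,1)\ge L_t(s,t)\ge \frac{L(s,t)-L(s,0)}{t}.
\end{equation}
Hence $\cP(s,t)$ diverges as $t\to\infty$, locally uniformly in $s$, and a bound on $\cP$ is a bound on the gradient.

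\begin{teoE}[Lipschitz regularity: Euclidean norm]
Let $H(\xi)=|\xi|$ and let $L$ satisfy {\rm (L1), (L2)} and {\rm (L3)}. Then every local minimizer $U\in W^{1,1}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ belongs to $W^{1,\infty}_{\rm loc}(\Omega)$. In addition, if $B_{4R}(x_0)\Subset\Omega$ and $R\le1$, then
\begin{equation}
\label{main}
\cP\big(U,H(\nabla U)\big)\le C\,\Big(1+\fF\big(U,B_{2R}(x_0)\big)\Big),\qquad\mbox{ a.\,e. in } B_{R/2}(x_0).
\end{equation}
The constant $C$ depends only on $N$, $R$, $\|U\|_{L^\infty(B_{4R}(x_0))}$ and on the bounds in {\rm (L2)} and {\rm (L3)}.
\end{teoE}

For a general norm we add the following condition:
\begin{itemize}
\item[(L4)] for every $M>0$ there are $t_0,K\ge1$ and $\gamma>0$ such that
\[
t^\gamma\,L_t(s,t)\le K\,\cP(s,t),\qquad\mbox{ for } |s|\le M \mbox{ and } t\ge t_0.
\]
\end{itemize}

\begin{teoN}[Lipschitz regularity: arbitrary norms]
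Let $H$ be any norm on $\R^N$ and let $L$ satisfy {\rm (L1)--(L4)}. Then the conclusions of Theorem E hold, with a constant $C$ which also depends on $H$ and on the bounds in {\rm (L4)}.
\end{teoN}

Condition (L4) is automatic if $t^{p_1}/C-C\le L\le C\,(1+t^{p_2})$ for some $1<p_1\le p_2<\infty$, whatever the ratio $p_2/p_1$. Indeed, for large $t$ we then have $L_t\ge c\,t^{p_1-1}$ and
\[
\cP(s,t)=\sup_{\sigma\ge0}\big[\sigma\,L_t(s,t)-L(s,\sigma)\big]\ge c\,L_t(s,t)^\frac{p_2}{p_2-1}.
\]

\begin{oss}[Examples]
Let $a\ge0$ and $p$ be bounded Borel functions with $\inf p>1$, and let $W\ge0$ be bounded and lower semicontinuous. With $t=H(\nabla u)$ and $H$ any norm, Theorem N applies to
\[
t^{p(u)}+W(u),\quad (t-a(u))_+^{p(u)}+W(u),\quad t\,\log(1+t)+a(u)\,t^{p(u)}+W(u),\quad \exp\big(t^{p(u)}\big)-1+W(u).
\]
One may also switch among these four laws according to any Borel partition of the range of $u$. In particular, we cover the orthotropic and crystalline two-phase Bernoulli functionals
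\[
\int\Big(\sum_{i=1}^N|u_{x_i}|^p+1_{\{u>0\}}\Big)\,dx\qquad\mbox{ and }\qquad \int\Big(\max_{1\le i\le N}|u_{x_i}|^p+1_{\{u>0\}}\Big)\,dx,\qquad 1<p<\infty.
\]
\end{oss}

\begin{oss}[On the assumptions]
The conclusion cannot be improved to $C^1$, since solutions of the Bernoulli problem have corners. It becomes false if we allow linear growth or unbounded minimizers, see Appendix \ref{app}. On the other hand, (L3) has no counterpart in dimension one. It rules out corners of $L(s,\cdot)$ at arbitrarily large values of $t$, as well as growth faster than every $\exp(t^q)$. We do not know whether (L3) or (L4) can be removed.
\end{oss}

\subsection{Comparison with known results}
For general autonomous Lagrangians in several variables, Bousquet \cite{Bo} proved the absence of the Lavrentiev gap. Lipschitz bounds under slow or fast growth are known when $u$ enters through a regular lower order term, see for instance \cite{EPT, Tor}.

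For Lagrangians which are discontinuous in $u$, the model result is the Lipschitz regularity for the two-phase Bernoulli problem, obtained by Alt, Caffarelli and Friedman \cite{ACF} through their monotonicity formula. It was extended to the $p$-Laplacian in \cite{DK, BF}, by arguments which use the regularity of $p$-harmonic functions. Colombo, Kim and Shahgholian \cite{CKS} asked the same question for $\int(|\nabla u_+|^{p_1}+|\nabla u_-|^{p_2})\,dx$.

Their question was answered in \cite{AT}, which is the closest work to ours. Its Proposition 2.1 is an a priori bound on $\cP$ for smooth integrands $L(u,|\nabla u|)$ with $L(s,0)=0$. This bound does not depend on the regularity of $L$ in $s$, and it is proved under the two-sided condition
\begin{equation}
\label{unifell}
0<c_0\le \frac{t\,L_{tt}}{L_t}\le c_1<\infty.
\end{equation}
Both sides of \eqref{unifell}, together with the uniform curvature of the Euclidean ball, are needed for the uniform ellipticity on which the Moser iteration of \cite{AT} rests. We remove the lower bound in \eqref{unifell}, we let the upper bound grow like any power of $t$, and we allow every norm. In their setting, the authors of \cite{AT} also describe the free boundary, a matter that we do not address.

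The case of a general norm is delicate even when $L$ does not depend on $u$. For the $\ell^p$ norm and $L=t^p$, Theorem N gives the Lipschitz character of orthotropic $p$-harmonic functions. This was proved in \cite{BBLV} for $p>2$ and follows from \cite{FF} for $p<2$. We finally recall that $\cP$ is the function appearing in Modica's estimate \cite{Mo} for entire solutions, whose version for smooth uniformly convex norms is in \cite{CFV}.

\subsection{Structure of the proofs}
We work with minimizers $u$ of regularized problems. Let us write
\[
t=H(\nabla u),\qquad X=DH(\nabla u),\qquad m=L_t(u,t),\qquad P=\cP(u,t),\qquad h=\dv X,
\]
and neglect cut-off functions and lower order terms. The Euler-Lagrange equation reads $X\cdot\nabla P=-t\,m\,h$, and the derivative $L_s$ does not appear. For the Euclidean norm, this cancellation and its combination with the identity \eqref{bochner} below are in \cite[Lemma 2.1]{AT}.

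Our first estimate is the Caccioppoli inequality
\begin{equation}
\label{intro1}
\int_{\{P>\Lambda\}}t\,m\,h^2\,dx\lesssim \int_{\{P>\Lambda\}}t\,m\,dx=:Z(\Lambda),
\end{equation}
which contains no second derivative of $L$ or $H$. To get it, we use the technique of Bousquet, Brasco and Leone \cite[Proposition 3.1]{BBL}, based on an idea of Naumann \cite{Na}: one differentiates the equation along the stress field, then integrates by parts once more in the cut-off terms. As in \cite[Proposition 3.2]{BBL}, we then couple \eqref{intro1} with an integration by parts against a bounded function $\psi$. This gives
\begin{equation}
\label{intro2}
\int (P-\Lambda)_+\,X\cdot\nabla\psi\,dx\lesssim \|\psi\|_{L^\infty}\,Z(\Lambda).
\end{equation}
The usual choice $\psi=u$ produces higher integrability.

The main difficulty is to go beyond this point. Estimate \eqref{intro1} controls the derivative of $P$ in the single direction $X$, so Sobolev's inequality cannot be applied to $P$. We look instead for a better function $\psi$. We reparametrize the values of $u$, so as to get a function $w$ such that $P>\Lambda$ exactly where $H(\nabla w)>1$. Let $\delta$ measure the uniform distance from $w$ to the $1$-Lipschitz functions. If $\psi$ is the difference between $w$ and one of these functions, then \eqref{intro2} shows that a slight increase of $\Lambda$ reduces $Z$ by a factor $\delta^\beta$. Conversely, by comparing $u$ with suitable cones, we bound $\delta$ by a power of $Z/\Lambda$. Together, these two facts form a superlinear recursion, which forces $\delta=0$ at a finite level $\Lambda$.

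For Theorem E we need a smaller right-hand side in \eqref{intro1}. We get it by integrating by parts along the level sets of $u$.

\subsection{Plan of the paper}
Section \ref{sec:prel} contains some pointwise inequalities and the construction of the regularized problems. The precise forms of \eqref{intro1} and \eqref{intro2} are proved in Section \ref{sec:caccio}. We use them in Section \ref{sec:high} to bound $Z$ by the energy, and in Section \ref{sec:lip} to run the recursion. Theorems E and N are deduced in Section \ref{sec:proofs}, and Appendix \ref{app} presents two counterexamples.

\section{Preliminaries}\label{sec:prel}

We denote by $H^\circ$ the dual norm of $H$. Thus $x\cdot\xi\le H^\circ(x)\,H(\xi)$, while $H^\circ(DH)=H(DH^\circ)=1$ at points of differentiability. We will use that the gradient of a Sobolev function $v$ vanishes almost everywhere on $v^{-1}(E)$, for every negligible set $E\subset\R$.

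\subsection{Some auxiliary functions}
Fix $t_0,K,q\ge1$ and $0<\gamma\le1/2$. We call a pair $(L,H)$ {\it admissible} if it has the following properties. The norm $H$ is smooth outside the origin, with $|\xi|/K\le H(\xi)\le K\,|\xi|$. The function $L\ge0$ is smooth, with $L_t(s,0)=0$, $L_{tt}>0$ and $\cP(s,t)\to\infty$ as $t\to\infty$. For every $s\in\R$,
\begin{equation}
\label{adm1}
L(s,t_0)\le K,\qquad 1\le L_t(s,t_0)\le K,\qquad L_{tt}(s,t)\le K\,t^q\,L_t(s,t)\ \mbox{ for } t\ge t_0.
\end{equation}
Finally, either $H$ is Euclidean ({\it case E\,}) or we have ({\it case N\,})
\begin{equation}
\label{adm2}
t^\gamma\,L_t(s,t)\le K\,\big(\cP(s,t)+K\big),\qquad\mbox{ for } s\in\R,\ t\ge t_0.
\end{equation}

For such a pair we set $\Lambda_*=K\,t_0$. Given $\Lambda\ge\Lambda_*$, the equation $\cP(s,\tau_\Lambda(s))=\Lambda$ defines a smooth function $\tau_\Lambda\ge t_0$, which increases with $\Lambda$. From \eqref{Plower} and \eqref{adm1} we get
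\begin{equation}
\label{mP}
1\le L_t\le 2\,\cP\ \mbox{ if } \cP\ge\Lambda_*,\qquad\qquad L_t\le K\exp(K\,t^{q+1})\ \mbox{ if } t\ge t_0.
\end{equation}
We also define
\[
\varphi_\Lambda=(\cP-\Lambda)_+\qquad\mbox{ and }\qquad
\omega_\Lambda(s,t)=\left\{\begin{array}{ll}
t\,\big(L_t(s,t)-L_t(s,\tau_\Lambda(s))\big)_+,&\mbox{ in case E},\\[1mm]
t\,L_t(s,t)\,1_{\{\cP>\Lambda\}},&\mbox{ in case N}.
\end{array}\right.
\]

\begin{lm}
\label{lm:point}
Let $(L,H)$ be admissible, $\Lambda\ge\Lambda_*$, $A\ge1$ and $0<a\le1$. Then
\begin{equation}
\label{p1}
\varphi_\Lambda\le\omega_\Lambda\le t\,L_t\,1_{\{\cP>\Lambda\}},
\end{equation}
\begin{equation}
\label{p2}
\omega_{(1+a)\Lambda}\le \frac{C}{a^2}\,\varphi_\Lambda\,\left[A^{-\gamma}\,t+A^{q+3}\,\Big(\frac{t}{\tau_\Lambda}-1\Big)\right],
\end{equation}
\begin{equation}
\label{p3}
\omega_{\Lambda_*}\le C\,A^{-\gamma}\,\varphi_{\Lambda_*}\,t+C\,A^{q+1}\,(1+L),
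\end{equation}
for some $C=C(t_0,K,q)>0$.
\end{lm}
\begin{proof}
Write $\tau=\tau_\Lambda(s)$, $m=L_t(s,t)$ and $\mu=L_t(s,\tau)$. It is enough to consider $t>\tau$. We set
\begin{equation}
\label{b}
b:=L(s,t)+\Lambda-t\,\mu=L(s,t)-L(s,\tau)-\mu\,(t-\tau),\qquad\mbox{ so that }\quad t\,(m-\mu)=\varphi_\Lambda+b.
\end{equation}
By convexity, $0\le b\le (m-\mu)\,(t-\tau)$. This gives \eqref{p1}, together with $\tau\,(m-\mu)\le\varphi_\Lambda$. In particular, $\omega_\Lambda\le\varphi_\Lambda\,t/\tau_\Lambda$ in case E.
\vskip.2cm\noindent
For \eqref{p2} we can suppose that $\cP>(1+a)\,\Lambda$, so that $a\,\cP\le2\,\varphi_\Lambda$. If $t\le A$, then \eqref{adm1} and \eqref{mP} yield
\[
\frac{a}{2}\,\cP\le\varphi_\Lambda=\int_\tau^t\sigma\,L_{tt}(s,\sigma)\,d\sigma\le K\,A^{q+1}\,m\,(t-\tau)\le 2\,K\,A^{q+2}\,\cP\,\Big(\frac{t}{\tau}-1\Big).
\]
Thus $a\le 4\,K\,A^{q+2}\,(t/\tau-1)$, and it only remains to observe that $t\,m\le 2\,A\,\cP\le4\,A\,\varphi_\Lambda/a$. If $t>A$, in case N we use that $t\,m\le 2\,K\,A^{-\gamma}\,t\,\cP$ by \eqref{adm2}. In case E we use instead
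\[
\omega_{(1+a)\Lambda}\le\omega_\Lambda\le \varphi_\Lambda\,\frac{t}{\tau}\le \varphi_\Lambda\,\frac{t}{A}+\varphi_\Lambda\,\Big(\frac{t}{\tau}-1\Big).
\]
We now take $\Lambda=\Lambda_*$ and prove \eqref{p3}. If $t\ge t_0+1$, then $L_t(s,\cdot)\ge e^{-K}\,m$ on $[t-t^{-q},t]$ by \eqref{adm1}, whence $m\le e^K\,t^q\,L$. If $t<t_0+1$, then $m\le C$ by \eqref{mP}. This settles the range $t\le A$. For $t>A$, in case N we have $t\,m\le 2\,K\,A^{-\gamma}\,t\,(\varphi_{\Lambda_*}+\Lambda_*)$ and $t\le t_0+L$. In case E, \eqref{b} gives $\omega_{\Lambda_*}\le \varphi_{\Lambda_*}\,t/A+L+\Lambda_*$.
\end{proof}

\subsection{Regularized problems}
We rely on two classical results.
\begin{itemize}
\item[(A)] If $g:\R\times\R^N\to[0,\infty)$ is Borel, $g(s,\cdot)$ is convex and $g(s,0)=0$ for every $s$, then $v\mapsto\int_B g(v,\nabla v)\,dx$ is lower semicontinuous on $W^{1,1}(B)$ with respect to $L^1$ convergence. This is a particular case of \cite[Theorem 1]{DBD}.
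\item[(B)] Let $\mathcal{A}(s,\xi)$ be continuous and of class $C^1$ for $\xi\ne0$, with $\mathcal{A}(s,0)=0$. Suppose that $D_\xi\mathcal{A}$ is bounded and uniformly positive definite, $|\partial_s\mathcal{A}|\le C\,|\xi|$ and $|\mathcal{B}(x,s,\xi)|\le C\,(1+|\xi|^2)$. Then bounded $W^{1,2}$ solutions of $\dv\mathcal{A}(v,\nabla v)=\mathcal{B}(x,v,\nabla v)$ are locally $C^{1,\alpha}$, see \cite[Theorem 1]{To}.
\end{itemize}
Let $L,H,U$ and $B_{4R}(x_0)$ be as in Theorem E or in Theorem N. All the balls $B_\rho$ will be centered at $x_0$, and we set
\[
B=B_{2R},\qquad M=\|U\|_{L^\infty(B_{4R})}+1.
\]
As $\fF$ is not convex, we select the minimizer $U$ by a quadratic penalization, as in \cite[Section 3]{AT}. Here its coefficient has to vanish in the limit.

\begin{lm}[Approximation of a minimizer]
\label{lm:approx}
There exist admissible pairs $(L_k,H_k)$, whose constants $t_0,K,q,\gamma$ depend only on $H$ and on the bounds in the assumptions on $L$, numbers $0<\lambda_k\le1$ converging to $0$, functions $U_k\in C^\infty(\overline B)$ with $|U_k|\le M$, and functions $u_k$ such that:
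\begin{itemize}
\item[(a)] $u_k$ minimizes
\[
v\mapsto\int_B \Big[L_k\big(v,H_k(\nabla v)\big)+\frac{\lambda_k}{2}\,(v-U_k)^2\Big]\,dx,\qquad \mbox{ on } U_k+W^{1,2}_0(B).
\]
Moreover, $|u_k|\le M$, $u_k\in C^1(B)$ and $u_k$ is smooth on $\{\nabla u_k\ne0\}$;
\item[(b)] $u_k\to U$ almost everywhere in $B$ and $\int_B L_k(u_k,H_k(\nabla u_k))\,dx\le\fF(U,B)+1$;
\item[(c)] $H_k\to H$ locally uniformly and, for almost every $|s|\le M-1$, the Hamiltonians $\cP_k(s,\cdot)$ converge to $\cP(s,\cdot)$ locally uniformly on $[t_0,\infty)$.
\end{itemize}
\end{lm}
\begin{proof}
We replace $L(s,t)$ by $L(\pm(M-1),t)$ for $\pm s\ge M-1$. Truncation at $\pm(M-1)$ does not increase the new energy, so $U$ still minimizes it on $U+W^{1,1}_0(B)$. The assumptions now hold uniformly for $s\in\R$. We can suppose that $\gamma\le1/2$ and $L_t(s,t_0)\ge1$. In the setting of Theorem E, we take $\gamma=1/2$. We write $W=L(\cdot,0)$.
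\vskip.2cm\noindent
{\bf Step 1: the integrands}. For $T\ge t_0+2$, let $m_T=L_t(s,T)$. We set $L^T=L$ for $t\le T$ and
\[
L^T(s,t)=L(s,T)+m_T\int_T^t\Big(2-\Big(\frac{\sigma}{T}\Big)^{\gamma-1}\Big)\,d\sigma,\qquad\mbox{ for } t>T.
\]
This function is convex in $t$, with $L^T\le2\,L$ and $0\le L^T_t\le C_T$. For $t>T$ we have $L^T_{tt}\le L^T_t$, thus (L3) is preserved. If (L4) holds, it is preserved with constant $2\,K$, since for $t>T$
\[
t\,L^T_t-L^T=\cP(s,T)+\frac{1-\gamma}{\gamma}\,m_T\,T\,\Big(\Big(\frac{t}{T}\Big)^\gamma-1\Big)\ge m_T\,\Big(\frac{T^\gamma}{K}+t^\gamma-T^\gamma\Big)\ge\frac{t^\gamma\,L_t^T}{2\,K}.
\]
We extend $G^T=L^T-W$ to an even function of $t$, which is still convex. For $0<\varepsilon\le1/(8K)$, let $\varrho_\varepsilon$ be an even mollifier supported in $[-\varepsilon,\varepsilon]$. For $0<\kappa\le1$, we define
\[
G^{T,\varepsilon}=G^T\ast(\varrho_\varepsilon\otimes\varrho_\varepsilon),\qquad W^\varepsilon=\Big(\inf_{|\sigma|\le\varepsilon}W(\cdot+\sigma)\Big)\ast\varrho_\varepsilon,\qquad \widetilde L=W^\varepsilon+G^{T,\varepsilon}+\kappa\,t^2.
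\]
Observe that
\begin{equation}
\label{Weps}
\inf_{|\sigma|\le2\varepsilon}W(s+\sigma)\le W^\varepsilon(s)\le W(s).
\end{equation}
We also choose a norm $\widetilde H$ with $H\le\widetilde H\le(1+\varepsilon)\,H$, whose square is smooth and has a positive definite Hessian outside the origin. If $H$ is Euclidean, we take $\widetilde H=H$.

The pair $(\widetilde L,\widetilde H)$ is admissible, with $t_0+1$ in place of $t_0$ and with a larger $K$, independent of $T,\varepsilon$ and $\kappa$. Indeed, \eqref{adm1} follows by averaging the same inequalities for $L^T$. Under (L4), we get \eqref{adm2} by averaging
\[
t\,G^T_t(s,t-\sigma)-G^T(s,t-\sigma)\ge\Big(\frac{(t-\sigma)^\gamma}{2\,K}-\varepsilon\Big)\,G^T_t(s,t-\sigma)\ge\frac{t^\gamma}{8\,K}\,G^T_t(s,t-\sigma),
\]
which holds for $|\sigma|\le\varepsilon$ and $t\ge t_0+1$.
\vskip.2cm\noindent
{\bf Step 2: choice of the parameters}. As $\varepsilon\to0$, we have $G^{T,\varepsilon}(s,\cdot)\to G^T(s,\cdot)$ locally uniformly for almost every $s$. Moreover, $0\le G^{T,\varepsilon}(s,t)\le C_T\,(t+\varepsilon)$ for every $s$. By dominated convergence, \eqref{Weps} and the bound $L^T\le 2\,L$, we get
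\[
\limsup_{T\to\infty}\ \limsup_{\varepsilon\to0}\int_B \Big[W^\varepsilon(U)+G^{T,\varepsilon}\big(U,\widetilde H(\nabla U)\big)\Big]\,dx\le\fF(U,B).
\]
For fixed $T$ and $\varepsilon$, this integral is continuous on $W^{1,1}(B)$. We can thus replace $U$ by a mollification and then take $\kappa$ small. In this way we find $T_j\to\infty$, $\varepsilon_j\to0$, $\kappa_j\to0$ and smooth functions $\widetilde U_j\to U$ in $W^{1,1}(B)$, with $|\widetilde U_j|\le M$, such that the corresponding pairs satisfy
\begin{equation}
\label{limsup}
\limsup_{j\to\infty}\int_B\widetilde L_j\big(\widetilde U_j,\widetilde H_j(\nabla\widetilde U_j)\big)\,dx\le\fF(U,B).
\end{equation}
By \eqref{Weps} and Lebesgue's differentiation theorem, $\widetilde L_j(s,\cdot)\to L(s,\cdot)$ pointwise for almost every $s$. By convexity, the derivatives converge at every $t>0$ where $L(s,\cdot)$ is differentiable, and they do so locally uniformly on $[t_0+1,\infty)$.
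\vskip.2cm\noindent
{\bf Step 3: the minimizers}. Fix $0<\lambda\le1$. By the Direct Method, the problem in (a) with data $\widetilde L_j,\widetilde H_j,\widetilde U_j,\lambda$ has a solution $v_j$. Since $\widetilde L_j$ does not depend on $s$ for $s\ge M$ and for $s\le -M$, by truncation we can suppose that $|v_j|\le M$. The derivatives $\partial_{tt}\widetilde L_j$ and $\partial_{stt}\widetilde L_j$ are bounded, $\partial_{tt}\widetilde L_j\ge2\,\kappa_j$, $\partial_t\widetilde L_j(s,0)=0$ and $|\partial_s\widetilde L_j|\le C_j\,(1+t)$. Hence (B) applies to the Euler-Lagrange equation and $v_j\in C^{1,\alpha}_{\rm loc}(B)$. By Schauder theory, $v_j$ is smooth where $\nabla v_j\ne0$.
\vskip.2cm\noindent
{\bf Step 4: convergence}. By (L2), for every $S>0$ there is $t_S$ such that $\widetilde L_j\ge S\,(t-t_S)$ for large $j$. Thanks to minimality and \eqref{limsup}, the gradients $\nabla v_j$ are then equi-integrable. Up to a subsequence, $v_j$ converges almost everywhere and in $L^2(B)$ to some $v\in U+W^{1,1}_0(B)$. We set
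\[
g_i(s,t)=\int_0^t\inf_{j\ge i}\partial_t\widetilde L_j(s,\sigma)\,d\sigma.
\]
This function is convex and non-decreasing in $t$, and $\widetilde L_j\ge W^{\varepsilon_j}+g_i$ for $j\ge i$. We apply (A) to $g_i(s,H(\xi))$, and Fatou's lemma with \eqref{Weps} to $W^{\varepsilon_j}(v_j)$. By recalling that $\widetilde H_j\ge H$, we obtain from minimality and \eqref{limsup}
\[
\int_B\Big[W(v)+g_i\big(v,H(\nabla v)\big)+\frac{\lambda}{2}\,(v-U)^2\Big]\,dx\le\fF(U,B).
\]
For almost every $s$, the functions $g_i(s,\cdot)$ increase to $L(s,\cdot)-W(s)$. Thus
\[
\fF(v,B)+\frac{\lambda}{2}\,\|v-U\|^2_{L^2(B)}\le\fF(U,B),
\]
and the minimality of $U$ gives $v=U$.

We finally take $\lambda_k=1/k$ and choose $j(k)\ge k$ such that the corresponding minimizer $u_k=v_{j(k)}$ satisfies the energy bound in (b) and $\|u_k-U\|_{L^2(B)}\le2^{-k}$. Property (c) follows from Step 2.
\end{proof}

We will use twice the following elementary fact.

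\begin{lm}
\label{lm:fast}
Let $\alpha>0$ and let $z_j,c_j\ge0$ satisfy $z_{j+1}\le e^{c_j}\,z_j^{1+\alpha}$ for $j\ge0$. If $c:=\sum_{j\ge0} c_j\,(1+\alpha)^{-j-1}$ is finite and $z_0\le e^{-c-1}$, then $z_j\le\exp(-(1+\alpha)^j)$ for every $j$.
\end{lm}
\begin{proof}
The quantity $(1+\alpha)^{-j}\log z_j$ increases at most by $c_j\,(1+\alpha)^{-j-1}$ at the $j$-th step.
\end{proof}

\section{Caccioppoli--type inequalities for the Hamiltonian}\label{sec:caccio}

From now on and until Proposition \ref{prop:lip}, we fix one of the problems of Lemma \ref{lm:approx} and drop the index $k$. The letter $C$ stands for constants depending only on $N,t_0,K,q,\gamma,M$ and $R$. We use the functions of $x$
\[
t=H(\nabla u),\qquad m=L_t(u,t),\qquad P=\cP(u,t),\qquad X=DH(\nabla u),\qquad h=\dv X,
\]
and we evaluate $L,\varphi_\Lambda,\omega_\Lambda$ at $(u,t)$ and $\tau_\Lambda$ at $u$. All these functions but $\varphi_\Lambda$ and $\omega_\Lambda$ are smooth on the open set $\{\nabla u\ne0\}$, which contains $\{P\ge\Lambda_*\}$. On this open set $|X|\le K$, $X\cdot\nabla u=t$ and
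\begin{equation}
\label{EL}
\dv(m\,X)=L_s(u,t)+f,\qquad\mbox{ with } |f|\le 2\,M\,\lambda.
\end{equation}

\begin{prop}[Caccioppoli inequality]
\label{prop:caccio}
For every $\Lambda\ge\Lambda_*$ and every non-negative $\eta\in C^2_0(B)$, we have
\[
\int_{\{P>\Lambda\}}t\,m\,h^2\,\eta^2\,dx\le C\int\omega_\Lambda\,\Big(|\nabla\eta|^2+\eta\,|D^2\eta|\Big)\,dx+C\,\lambda^2\int_{\{P>\Lambda\}}t\,m\,\eta^2\,dx.
\]
\end{prop}
\begin{proof}
We write $\varphi=\varphi_\Lambda$ and $\zeta=\eta^2$. The function $\varphi\,\zeta$ is Lipschitz and compactly supported in $\{\nabla u\ne0\}$. Since $\nabla P=t\,\nabla m-L_s\,\nabla u$, equation \eqref{EL} gives
\begin{equation}
\label{XP}
X\cdot\nabla P=t\,(X\cdot\nabla m-L_s)=t\,f-t\,m\,h.
\end{equation}
As $0\le\varphi\le t\,m$, it follows that
\begin{equation}
\label{divphi}
|\dv(\varphi\,X)|\le\big(t\,|f|+t\,m\,|h|\big)\,1_{\{P>\Lambda\}}.
\end{equation}
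We introduce the vector field $V=(DX)\,X=D^2H(\nabla u)\,\nabla t$. By homogeneity $D^2H(\nabla u)\,\nabla u=0$, therefore
\begin{equation}
\label{VP}
V\cdot\nabla P=t\,L_{tt}\,\big\langle D^2H(\nabla u)\,\nabla t,\nabla t\big\rangle\ge0.
\end{equation}
The matrix $DX=D^2H(\nabla u)\,D^2u$ is the product of a positive semidefinite singular matrix and a symmetric one. Thus its eigenvalues are real and one of them vanishes. By a direct computation and the Cauchy-Schwarz inequality, we get
\begin{equation}
\label{bochner}
\dv(V-h\,X)=\tr\big((DX)^2\big)-h^2\ge-\frac{N-2}{N-1}\,h^2.
\end{equation}
We multiply \eqref{bochner} by $\varphi\,\zeta$ and integrate by parts. On account of \eqref{XP}, \eqref{VP} and $\varphi\le t\,m$, this yields
\begin{equation}
\label{start}
\int_{\{P>\Lambda\}}\Big(\frac{t\,m\,h^2}{N-1}-t\,f\,h\Big)\,\zeta\,dx\le-\int\varphi\,(V-h\,X)\cdot\nabla\zeta\,dx=:\mathcal{I}.
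\end{equation}
We have no upper bound on $V$, so we remove it from $\mathcal{I}$ by a second integration by parts.
\vskip.2cm\noindent
{\bf Case N}. Since $V_i=X\cdot\nabla X_i$, we have
\[
\mathcal{I}=\int\big(\dv(\varphi\,X)+\varphi\,h\big)\,X\cdot\nabla\zeta\,dx+\int\varphi\,\langle D^2\zeta\,X,X\rangle\,dx.
\]
By \eqref{divphi} and the fact that $m\ge1$ on $\{P>\Lambda\}$, we deduce that
\begin{equation}
\label{Ibound}
|\mathcal{I}|\le C\int\omega_\Lambda\,\Big(\big(|h|+|f|\big)\,\eta\,|\nabla\eta|+|D^2\zeta|\Big)\,dx.
\end{equation}
{\bf Case E}. Let $\Pi=\mathrm{Id}-X\otimes X$, so that $\Pi\,\nabla u=0$, $\Pi\,\nabla t=t\,V$ and $\dv\Pi=-V-h\,X$. We evaluate the function $b$ of \eqref{b} at $(u,t)$ and extend it by $0$ where $P\le\Lambda$. This is locally Lipschitz and $\varphi+b=\omega_\Lambda$. As $\Pi\,\nabla u=0$, on $\{P>\Lambda\}$ we have
\[
\Pi\,\nabla b=\big(m-L_t(u,\tau_\Lambda)\big)\,t\,V=(\varphi+b)\,V.
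\]
Hence $\varphi\,V=\dv(b\,\Pi)+b\,h\,X$ and
\[
\mathcal{I}=\int b\,\tr(\Pi\,D^2\zeta)\,dx+\int(\varphi-b)\,h\,X\cdot\nabla\zeta\,dx.
\]
Thus \eqref{Ibound} holds in this case, too.
\vskip.2cm\noindent
We insert \eqref{Ibound} in \eqref{start}. Since $\omega_\Lambda\le t\,m$ and $t\le t\,m$ on $\{P>\Lambda\}$, the terms which are linear in $h$ can be absorbed by Young's inequality. The bound $|f|\le 2\,M\,\lambda$ then gives the conclusion.
\end{proof}

For $\Lambda\ge\Lambda_*$ and $\rho\le 3R/2$, we introduce the finite quantities
\[
Z(\Lambda,\rho)=\int_{B_\rho\cap\{P>\Lambda\}}t\,m\,dx\qquad\mbox{ and }\qquad Y(\Lambda,\rho)=\int_{B_\rho}\omega_\Lambda\,dx\le Z(\Lambda,\rho).
\]
In what follows $\rho,r>0$ and all the radii are at most $3R/2$.

\begin{prop}[Testing against a bounded function]
\label{prop:test}
Let $\Lambda\ge\Lambda_*$ and let $\psi$ be a Lipschitz function on $B_{\rho+r}$, such that $X\cdot\nabla\psi\ge0$ almost everywhere on $\{P>\Lambda\}$. Then
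\begin{equation}
\label{test}
\int_{B_\rho}\varphi_\Lambda\,X\cdot\nabla\psi\,dx\le C\,\|\psi\|_{L^\infty}\,\Big(\frac{\sqrt{Y\,Z}}{r}+\lambda\,Z\Big)\le\frac{C}{r}\,\|\psi\|_{L^\infty}\,Z,
\end{equation}
where $Y$ and $Z$ are evaluated at $(\Lambda,\rho+r)$. With the same notation, for $0<a\le1$ we have
\begin{equation}
\label{slow}
Z\big((1+a)\,\Lambda,\rho\big)\le\frac{C}{a}\,\Big(\frac{\sqrt{Y\,Z}}{r}+\lambda\,Z\Big).
\end{equation}
\end{prop}
\begin{proof}
Take $\eta\in C^2_0(B_{\rho+r})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|^2+|D^2\eta|\le C/r^2$. By \eqref{divphi}, we have
\[
\begin{split}
\int\varphi_\Lambda\,X\cdot\nabla\psi\,\eta^2\,dx&=-\int\psi\,\dv(\varphi_\Lambda\,X\,\eta^2)\,dx\\
&\le\|\psi\|_{L^\infty}\int_{B_{\rho+r}\cap\{P>\Lambda\}}\Big(t\,m\,|h|\,\eta+t\,|f|+\frac{C}{r}\,\varphi_\Lambda\Big)\,dx.
\end{split}
\]
By the Cauchy-Schwarz inequality and Proposition \ref{prop:caccio}, the first term in the last integral contributes at most $C\,(Y/r^2+\lambda^2 Z)^{1/2}\,Z^{1/2}$. The other two contribute at most $C\,\lambda\,Z$ and $C\,Y/r$, by \eqref{mP} and \eqref{p1}. This proves \eqref{test}.

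For \eqref{slow}, we take $\psi=u$ and use that $t\,m\le 2\,t\,P\le4\,\varphi_\Lambda\,t/a$ on $\{P>(1+a)\,\Lambda\}$.
\end{proof}

\section{Uniform higher integrability}\label{sec:high}

In the absence of a doubling condition, the function $t\,m$ can be much larger than $L$. The next result shows that its integral is controlled by the energy all the same.

\begin{prop}
\label{prop:high}
There exists $\overline\lambda>0$, with the same dependence as $C$, such that for $\lambda\le\overline\lambda$
\[
\int_{B_R}t\,m\,dx\le C\,\mathcal{E},\qquad\mbox{ where }\ \mathcal{E}=1+\int_B L(u,t)\,dx.
\]
\end{prop}
\begin{proof}
We set $I(\rho)=\int_{B_\rho}t\,m\,dx$ and take $R\le\rho<\rho+2\,r\le3R/2$. Since $t\,m=P+L$, we have $I(\rho)\le C\,\mathcal{E}+Z(2\Lambda_*,\rho)$. For $\lambda$ small, \eqref{slow} with $a=1$ and Young's inequality give
\[
I(\rho)\le C\,\mathcal{E}+\frac14\,I(\rho+r)+\frac{C}{r^2}\,Y(\Lambda_*,\rho+r).
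\]
We estimate the last term by \eqref{p3} and by \eqref{test} with $\psi=u$. For every $A\ge1$, this gives
\[
Y(\Lambda_*,\rho+r)\le\frac{C}{r}\,A^{-\gamma}\,I(\rho+2\,r)+C\,A^{q+1}\,\mathcal{E}.
\]
By choosing $A^\gamma$ equal to a large multiple of $r^{-3}$, we arrive at
\[
I(\rho)\le\frac12\,I(\rho+2\,r)+C\,r^{-\vartheta}\,\mathcal{E},\qquad\mbox{ with }\vartheta=2+\frac{3\,(q+1)}{\gamma}.
\]
We iterate this along radii increasing from $R$ to $3R/2$, whose increments decrease geometrically with ratio $(3/4)^{1/\vartheta}$ (see \cite[Lemma 6.1]{Gi}). As $I(3R/2)$ is finite, the conclusion follows.
\end{proof}

\section{Uniform Lipschitz bound}\label{sec:lip}

For $\Lambda\ge\Lambda_*$, we set
\[
w_\Lambda(x)=\int_0^{u(x)}\frac{ds}{\tau_\Lambda(s)}\qquad\mbox{ and }\qquad \delta(\Lambda,\rho)=\sup_{x,y\in B_\rho}\Big[w_\Lambda(x)-w_\Lambda(y)-H^\circ(x-y)\Big].
\]
Then $H(\nabla w_\Lambda)=t/\tau_\Lambda$, which exceeds $1$ exactly on $\{P>\Lambda\}$. We have $0\le\delta\le2\,M$, and $\delta$ is non-increasing in $\Lambda$. The next two lemmas show that $\delta$ and $Z$ improve each other.

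\begin{lm}[From $\delta$ to $Z$]
\label{lm:deltaZ}
Let $\beta=\gamma/(2\,(q+3+\gamma))$. For every $\Lambda\ge\Lambda_*$ and $0<a\le1$, we have
\[
Z\big((1+a)^2\Lambda,\rho\big)\le\frac{C}{a^2\,r^2}\,\Big(\delta(\Lambda,\rho+2\,r)^\beta+\lambda\Big)\,Z(\Lambda,\rho+2\,r).
\]
\end{lm}
\begin{proof}
We write $\delta=\delta(\Lambda,\rho+2\,r)$. On $B_{\rho+2r}$ we define
\[
g(x)=\inf_{y\in B_{\rho+2r}}\big[w_\Lambda(y)+H^\circ(x-y)\big]\qquad\mbox{ and }\qquad\psi=w_\Lambda-g.
\]
Then $0\le\psi\le\delta$ and $H(\nabla g)\le1$ almost everywhere. Since $H^\circ(X)=1$, we get
\[
X\cdot\nabla\psi\ge\frac{t}{\tau_\Lambda}-1>0,\qquad\mbox{ a.\,e. on }\{P>\Lambda\}.
\]
We integrate \eqref{p2} over $B_{\rho+r}$ and apply \eqref{test} to both $u$ and $\psi$. For every $A\ge1$, we obtain
\[
Y\big((1+a)\,\Lambda,\rho+r\big)\le\frac{C}{a^2\,r}\,\big(A^{-\gamma}+A^{q+3}\,\delta\big)\,Z(\Lambda,\rho+2\,r).
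\]
We choose $A^{q+3+\gamma}=2\,M/\delta$, or we let $A\to\infty$ if $\delta=0$. The term in brackets is then at most $C\,\delta^{2\beta}$. We conclude by using \eqref{slow} at the level $(1+a)\,\Lambda$.
\end{proof}

\begin{lm}[From $Z$ to $\delta$]
\label{lm:Zdelta}
For every $\Lambda\ge\Lambda_*$, we have
\[
\delta(\Lambda,\rho)\le\exp\big(C\,r^{-q-1}\big)\,\left(\frac{Z(\Lambda,\rho+r)}{\Lambda}\right)^\frac{1}{2N+1}.
\]
\end{lm}
\begin{proof}
We write $w=w_\Lambda$. The letter $D$ denotes quantities of the form $\exp(C\,r^{-q-1})$, which may change from line to line. We set
\[
S=t_0+\frac{8\,K\,M}{r},\qquad \widehat\tau=\max\{\tau_\Lambda,S\},\qquad \Gamma(s)=\int_0^s\frac{ds'}{\widehat\tau(s')},\qquad \widehat w=\Gamma(u).
\]
Fix $x_1\in B_\rho$ and $0<\sigma\le r/(8K)$. We consider
\[
\chi(x)=\widehat w(x)-H^\circ(x-x_1),\qquad E_\ell=\{x\in B\,:\,\chi(x)>\ell\},\qquad E=E_{\widehat w(x_1)-2\sigma}.
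\]
The oscillation of $\widehat w$ is at most $2\,M/S$. Thus $|x-x_1|\le K\,H^\circ(x-x_1)\le r/2$ on $E$, and $E\Subset B_{\rho+r}$.
\vskip.2cm\noindent
{\bf Step 1: the set $E$ is not too small}. We claim that
\begin{equation}
\label{density}
|E|\ge\frac{\sigma^{2N}}{D}.
\end{equation}
Let $\ell_0=\widehat w(x_1)-\sigma$. If $\ell_0<\Gamma(-M)$, then $E$ contains the set $\{H^\circ(x-x_1)\le\sigma\}$ and we are done. Otherwise, for $\ell\ge\ell_0$ we consider
\[
v=\Gamma^{-1}\Big(\min\big\{\widehat w,\,\ell+H^\circ(\cdot-x_1)\big\}\Big).
\]
We have $|v|\le M$ and $v=u$ outside $E_\ell$, while $H(\nabla v)=\widehat\tau(v)$ almost everywhere in $E_\ell$. We define $\Phi$ on $[\Gamma(-M),\Gamma(M)]$ by $\Phi(\Gamma(s))=L(s,\widehat\tau(s))$. The minimality of $u$ gives
\[
\int_{E_\ell}L(u,t)\,dx\le\int_{E_\ell}\Phi\big(\ell+H^\circ(x-x_1)\big)\,dx+2\,M^2\,|E_\ell|.
\]
By convexity and the definition of $\tau_\Lambda$, we also have
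\begin{equation}
\label{tangent}
L(u,t)+\Lambda\ge t\,L_t(u,\tau_\Lambda)\ge\Lambda\,\frac{t}{\tau_\Lambda}\ge\Lambda\,H(\nabla\widehat w).
\end{equation}
Therefore
\begin{equation}
\label{compare}
\int_{E_\ell}H(\nabla\chi)\,dx\le C\,|E_\ell|+\frac1\Lambda\int_{E_\ell}\Phi\big(\ell+H^\circ(x-x_1)\big)\,dx.
\end{equation}
The function $\Phi$ may be very large, but its integral is under control. Indeed, by using $\cP(s,\widehat\tau)\ge0$ and \eqref{mP}, we get
\[
\int_{\Gamma(-M)}^{\Gamma(M)}\Phi\,d\ell=\int_{-M}^M\frac{L(s,\widehat\tau)}{\widehat\tau}\,ds\le\int_{-M}^M L_t(s,\widehat\tau)\,ds\le 2\,M\max\Big\{2\,\Lambda,\,K\,e^{K\,S^{q+1}}\Big\}\le D\,\Lambda.
\]
For $0<d\le1$, we integrate \eqref{compare} with respect to the level, between $\ell$ and $\ell+d$. By Fubini's theorem,
\[
d\int_{E_{\ell+d}}H(\nabla\chi)\,dx\le D\,|E_\ell|.
\]
Sobolev's inequality for the compactly supported function $(\chi-\ell-d)_+$ then gives
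\[
|E_{\ell+2d}|^\frac{N-1}{N}\le\frac{D}{d^2}\,|E_\ell|.
\]
With $\ell_j=\ell_0+\sigma\,(1-2^{-j})/2$ and $z_j=|E_{\ell_j}|$, this becomes $z_{j+1}\le(4^j\,D\,\sigma^{-2}\,z_j)^{N/(N-1)}$. We are in the situation of Lemma \ref{lm:fast}, with $c=N\log(D\,\sigma^{-2})+C$. However, $z_j$ does not converge to $0$, because $E_{\ell_0+\sigma/2}$ is an open set containing $x_1$. Thus $|E|\ge z_0>e^{-c-1}$, which is \eqref{density}.
\vskip.2cm\noindent
{\bf Step 2: back to $w$}. For every $x\in E$ we have
\begin{equation}
\label{onE}
w(x)\ge w(x_1)+H^\circ(x-x_1)-2\,S\,\sigma.
\end{equation}
Indeed, $\tau_\Lambda\le\widehat\tau\le S\,\tau_\Lambda$. Hence $w(x)-w(x_1)=\theta\,(\widehat w(x)-\widehat w(x_1))$ for some $\theta\in[1,S]$, and \eqref{onE} follows from the definition of $E$.

We take another point $x_2\in B_\rho$ and repeat the argument for $-u$, which solves the same kind of problem with $L(-s,t)$. This gives a set $F\subset B_{\rho+r}$, with $|F|\ge\sigma^{2N}/D$, such that
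\begin{equation}
\label{onF}
w(y)\le w(x_2)-H^\circ(y-x_2)+2\,S\,\sigma,\qquad\mbox{ for every } y\in F.
\end{equation}
{\bf Step 3: conclusion}. Let $Q=(H(\nabla w)-1)_+$. This function vanishes outside $\{P>\Lambda\}$. On this set we have $Q\le t/\tau_\Lambda\le t\,m/\Lambda$, by the second inequality in \eqref{tangent}. For $x\in E$ and $y\in F$, we get from \eqref{onE}, \eqref{onF} and the triangle inequality
\[
\begin{split}
w(x_1)-w(x_2)-H^\circ(x_1-x_2)-4\,S\,\sigma&\le w(x)-w(y)-H^\circ(x-y)\\
&\le C\int_0^1Q\big(\theta\,x+(1-\theta)\,y\big)\,d\theta.
\end{split}
\]
We average over $E\times F$. For $\theta\ge1/2$ we integrate first in $x$, while for $\theta<1/2$ we integrate first in $y$. Since $x_1$ and $x_2$ are arbitrary, we obtain
\[
\delta(\Lambda,\rho)\le 4\,S\,\sigma+\frac{D}{\sigma^{2N}}\int_{B_{\rho+r}}Q\,dx\le 4\,S\,\sigma+\frac{D}{\sigma^{2N}}\,\frac{Z(\Lambda,\rho+r)}{\Lambda}.
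\]
We finally choose $\sigma^{2N+1}=Z(\Lambda,\rho+r)/\Lambda$, or we let $\sigma\to0$ if this quantity vanishes. If this value of $\sigma$ exceeds $r/(8K)$, the statement simply follows from $\delta\le2\,M$.
\end{proof}

We now restore the index $k$, and write $Z_k$ and $\delta_k$ for the quantities associated with $u_k$.

\begin{prop}
\label{prop:lip}
There exists $\overline\Lambda$, with $\Lambda_*\le\overline\Lambda\le C\,(1+\fF(U,B))$, such that
\[
\lim_{k\to\infty}\delta_k\big(\overline\Lambda,R/2\big)=0.
\]
\end{prop}
\begin{proof}
Let $\Lambda_0\ge\Lambda_*$ be a level to be chosen, and let $\rho_0=R$. For $j\ge0$, we define
\[
a_j=\frac{1}{(j+1)^2},\qquad r_j=\frac{R\,a_j}{12},\qquad \rho_{j+1}=\rho_j-3\,r_j,\qquad \Lambda_{j+1}=(1+a_j)^2\,\Lambda_j.
\]
Since $\sum_j a_j<2$, we have $\rho_j>R/2$ and $\Lambda_j\le\overline\Lambda:=e^4\,\Lambda_0$. We set
\[
z_j=\limsup_{k\to\infty}\frac{Z_k(\Lambda_j,\rho_j)}{\Lambda_j}\qquad\mbox{ and }\qquad d_j=\limsup_{k\to\infty}\delta_k(\Lambda_j,\rho_j-r_j).
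\]
By Proposition \ref{prop:high} and Lemma \ref{lm:approx}\,(b), we have $z_j\le z_0\le C\,(1+\fF(U,B))/\Lambda_0$. As $\lambda_k\to0$, Lemmas \ref{lm:Zdelta} and \ref{lm:deltaZ} give
\begin{equation}
\label{loop}
d_j\le\exp\big(C\,(j+1)^{2q+2}\big)\,z_j^\frac{1}{2N+1}\qquad\mbox{ and }\qquad z_{j+1}\le C\,(j+1)^8\,d_j^{\,\beta}\,z_j.
\end{equation}
Hence $z_{j+1}\le e^{c_j}\,z_j^{1+\alpha}$, with $\alpha=\beta/(2N+1)$ and $c_j=C\,(j+1)^{2q+2}$. The corresponding number $c$ in Lemma \ref{lm:fast} is finite and does not depend on $\Lambda_0$. We can thus take $\Lambda_0=C\,(1+\fF(U,B))$, with $C$ so large that $z_0\le e^{-c-1}$. Then $z_j\le\exp(-(1+\alpha)^j)$, and \eqref{loop} shows that $d_j\to0$. By monotonicity, $\limsup_k\delta_k(\overline\Lambda,R/2)\le d_j$ for every $j$, which gives the conclusion.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We prove Theorems E and N at the same time. Here $L,H,\cP$ denote the original data again. Let $\overline\Lambda$ be given by Proposition \ref{prop:lip}. We define $\tau_k\ge t_0$ by $\cP_k(s,\tau_k(s))=\overline\Lambda$ and set
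\[
\tau(s)=\limsup_{k\to\infty}\tau_k(s),\qquad\mbox{ for } |s|\le M-1.
\]
By \eqref{Plower} and (L2), there is $T\ge t_0$ such that $\cP(s,T)>\overline\Lambda$ for all these $s$. Lemma \ref{lm:approx}\,(c) then implies
\begin{equation}
\label{taulim}
1\le\tau(s)\le T\qquad\mbox{ and }\qquad\cP(s,\tau(s))=\overline\Lambda,\qquad\mbox{ for a.\,e. } |s|\le M-1.
\end{equation}
Let $x,y\in B_{R/2}$ be two points where $u_k$ converges to $U$, with $U(y)<U(x)$. By definition of $\delta_k$, we have
\[
\int_{u_k(y)}^{u_k(x)}\frac{ds}{\tau_k(s)}\le H_k^\circ(x-y)+\delta_k\big(\overline\Lambda,R/2\big).
\]
Fatou's lemma and Proposition \ref{prop:lip} give
\begin{equation}
\label{final}
\int_{U(y)}^{U(x)}\frac{ds}{\tau(s)}\le H^\circ(x-y).
\end{equation}
In particular, $U(x)-U(y)\le T\,H^\circ(x-y)$. Thus $U$ agrees almost everywhere in $B_{R/2}$ with a Lipschitz function.

Moreover, \eqref{final} says that the function $w=\int_0^U ds/\tau$ satisfies $H(\nabla w)\le1$ in $B_{R/2}$. By the chain rule, $H(\nabla U)\le\tau(U)$ almost everywhere on $\{\nabla U\ne0\}$. On this set, \eqref{taulim} and the monotonicity of $\cP(s,\cdot)$ yield
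\[
\cP\big(U,H(\nabla U)\big)\le\overline\Lambda\le C\,\big(1+\fF(U,B)\big),\qquad\mbox{ almost everywhere}.
\]
Where $\nabla U=0$, the left-hand side is non-positive. This proves \eqref{main}. \qed

\appendix

\section{Two counterexamples}\label{app}

In both examples $H$ is the Euclidean norm.

\subsection{Linear growth}
The function $L(s,t)=\sqrt{1+t^2}-\min\{s^2,1\}$ satisfies all the assumptions of Theorem E, except for superlinearity. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{calib}
L(s,|\xi|)\ge\sqrt{(1-s^4)_+}\ \xi_1.
\end{equation}
For $|x_1|$ small, we define $U=U(x_1)$ by
\[
\int_0^{U}\frac{s^2}{\sqrt{1-s^4}}\,ds=x_1.
\]
Then equality holds in \eqref{calib} at $(U,\nabla U)$. The integral of $\sqrt{(1-v^4)_+}\,v_{x_1}$ over a ball depends only on the trace of $v$. Hence $U$ is a bounded local minimizer near the origin. It is not Lipschitz, since it behaves like $(3\,x_1)^{1/3}$.

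\subsection{Unbounded minimizers}
The function $L(s,t)=e^{-2s}\,t^2/2+2\,N\,e^{-s}$ satisfies (L1)--(L4). The substitution $v=e^{-u}$ turns $\fF$ into the convex functional $\int(|\nabla v|^2/2+2\,N\,v)\,dx$, for which $v=|x|^2$ is a local minimizer. Thus $U=-2\log|x|$ belongs to $W^{1,1}_{\rm loc}(\R^N)$ and is a local minimizer of $\fF$. It is unbounded near the origin.

\end{document}
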